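\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{defi}[rema]{Definition}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{The $C^{1+\alpha}$ hypothesis in Pesin theory:\\ an elementary locally generic counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonatti, Crovisier and Shinohara proved that, on any compact $3$-manifold, locally
$C^1$-generic diffeomorphisms carry uncountably many hyperbolic ergodic measures whose
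supports consist of points with trivial stable and unstable sets. We give a short,
self-contained proof. One explicit family of H\'enon-like maps has a persistent cycle
between two saddle-foci, and a computation with $3\times3$ matrices shows that this family
reappears as a return map when such a cycle is perturbed. Only textbook facts on
hyperbolic fixed points and Lyapunov exponents are used.
\end{abstract}

\section{Introduction}

For a $C^{1+\alpha}$ diffeomorphism, Pesin's theorem~\cite{Pe} attaches stable and unstable
manifolds to almost every point of a hyperbolic measure. In class $C^1$ the conclusion survives
when the stable/unstable splitting is dominated~\cite{ABC}, but Pugh~\cite{Pu} found an orbit with
non-zero exponents for which it fails. Bonatti, Crovisier and Shinohara then showed that it can fail
on the whole support of a hyperbolic measure, and for locally generic systems.
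The purpose of this paper is to give a simpler proof of their result.

\begin{theo}[\cite{BCS}]\label{t.main}
For every smooth compact $3$-manifold $M$ there are a non-empty open set
$\cU\subset\diff^1(M)$ and a dense $\mathrm G_\delta$ subset $\cR$ of $\cU$ with the following property.
Each $f\in\cR$ has a hyperbolic ergodic probability measure $\mu$ such that
$W^s(x)=W^u(x)=\{x\}$ for all $x$ in the support of $\mu$.
\end{theo}

\begin{rema}\label{r.main}
We also recover the complements given in~\cite{BCS}. Generic elements of $\cU$ have uncountably many
such measures, with pairwise disjoint supports. Each support is a Cantor set on which $f$ is an adding
machine, and it has a basis of attracting neighborhoods and a basis of repelling neighborhoods.
The separate, non-generic example on surfaces in~\cite{BCS} is not treated here.
\end{rema}

As in~\cite{BCS}, we look for a robust configuration which reproduces itself inside smaller and smaller
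periodic balls. This scheme is due to Bonatti and D\'\i az~\cite{BD02}, and such configurations are
called \emph{viral} in~\cite{B}. The difficulty is to reproduce the configuration while keeping the
Lyapunov exponents away from zero. In~\cite{BCS} this is done by adapting a six-step argument
of~\cite{BCDG}. That proof draws on the creation of homoclinic tangencies~\cite{G1}, a version of Franks'
lemma which controls invariant manifolds~\cite{G2}, generic properties of homoclinic
classes~\cite{ABCDW} and, through~\cite{BCDG}, the stabilization of heterodimensional cycles~\cite{BDK}.

None of these results is used below. Instead of rebuilding the configuration piece by piece, we insert
it all at once, as a return map of the form
\[
H_\varphi(x,y,z)=(y,\ z,\ x+\varphi(x,y,z)).
\]
Near a cycle between two saddle-foci, a perturbation creates a periodic orbit whose return map is the
cyclic permutation $H_0$, in a very distorted linear chart. Because of the distortion, passing from $H_0$ to
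$H_\varphi$ is a $C^1$-small change even when $\partial_z\varphi$ is exponentially large in the period.
This large derivative supplies the positive exponent.

Several ingredients are borrowed. The persistence of our cycle comes from a blender~\cite{BD96}, which we
write down and check by hand. Cycles between saddles with non-real eigenvalues were used in~\cite{BD99,BD02},
and such eigenvalues serve to mix invariant directions in~\cite{BDP}. H\'enon-like maps with blenders were
obtained by renormalizing non-transverse heterodimensional cycles in~\cite{DKS,DP}. The idea of realizing
prescribed maps as compositions of H\'enon-like ones is Turaev's~\cite{T}. The rank-one correction in
Section~\ref{s.viral} is the pole placement of linear control theory. The arguments of
Sections~\ref{s.adding} and~\ref{s.uncountable} follow~\cite{BCS} and are included for completeness.

The core of the proof is in Sections~\ref{s.viral} and~\ref{s.model}. Remark~\ref{r.main} is proved along
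the way, apart from the uncountability, which is left to Section~\ref{s.uncountable}.

\section{Adding machines carrying a hyperbolic measure}\label{s.adding}

The stable set $W^s(x)$ consists of the points $y$ with $d(f^k(x),f^k(y))\to0$ as $k\to+\infty$, and $W^u(x)$ is
defined likewise with $k\to-\infty$. An ergodic measure $\mu$ is \emph{hyperbolic} if none of its Lyapunov
exponents $\chi^-\le\chi^c\le\chi^+$ vanishes. By the theorems of Oseledets and Kingman,
\begin{equation}\label{e.exp}
\chi^+=\inf_{k\ge1}\frac1k\int\log\|Df^k\|\,d\mu,\qquad
\chi^++\chi^c=\inf_{k\ge1}\frac1k\int\log\|{\wedge^2}Df^k\|\,d\mu .
\end{equation}
We identify an open subset of $M$ with $\RR^3$. The whole construction takes place there, and we use
Euclidean norms. A \emph{ball} is a closed solid ellipsoid of $\RR^3$.

Theorem~\ref{t.main} will be deduced from the following statement.

\begin{theo}\label{t.technical}
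There are $a>0$, a non-empty open set $\cU\subset\diff^1(M)$ and a dense $\mathrm G_\delta$ subset
$\cR\subset\cU$ such that every $f\in\cR$ admits balls $E_n\subset D_n$ and integers $m_n\geq1$ $(n\ge0)$ as follows.
Put $A_n=\bigcup_{0\le i<m_n}f^i(D_n)$ and $R_n=\bigcup_{0\le i<m_n}f^i(E_n)$.
\begin{enumerate}
\item The sets $f^i(D_n)$, $0\le i<m_n$, are pairwise disjoint, and their maximal diameter tends to $0$.
\item $f^{m_n}(D_n)\subset\Int D_n$ and $E_n\subset\Int f^{m_n}(E_n)$.
\item $D_{n+1}\subset E_n$, $A_{n+1}\subset\Int R_n$, and $m_{n+1}$ is a proper multiple of $m_n$.
\item $E_n$ contains a periodic point $p_n$ whose largest exponent is at least $a$.
\item $\|{\wedge^2}Df^2\|<e^{2a}$ on $A_0$.
\end{enumerate}
\end{theo}

\begin{prop}\label{p.limit}
In this situation $\cC=\bigcap A_n=\bigcap R_n$ is a Cantor set on which $f$ is an adding machine.
The invariant probability measure on $\cC$ is hyperbolic, and all points of $\cC$ have trivial stable and
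unstable sets.
\end{prop}

\begin{proof}
By items 1--3, each point of $\cC$ is determined by the components $f^{i_n}(D_n)$ which contain it, and this
identifies $f|_{\cC}$ with the translation by $1$ on $\varprojlim\ZZ/m_n\ZZ$. An invariant probability
measure on $\cC$ gives mass $1/m_n$ to each component of $A_n$. So there is exactly one, $\mu$; it is ergodic
and its support is $\cC$.

Let $x\in\cC$ and $y\in W^s(x)$. Since $\cC\subset\Int R_n$, the points $f^k(x)$ and $f^k(y)$ lie in the same
component of $R_n$ for large $k$. As $f^{-1}(R_n)\subset R_n$, so do $x$ and $y$. This holds for all $n$, hence
$y=x$. In the same way, $f(A_n)\subset A_n$ gives $W^u(x)=\{x\}$.

The invariant probability measure $\mu_n$ on the orbit of $p_n$ is supported in $A_n$, so $\mu_n\to\mu$ by
uniqueness. For each $k$ we have $\frac1k\int\log\|Df^k\|\,d\mu_n\ge a$ by~\eqref{e.exp} and item 4. Letting
$n\to\infty$ gives $\chi^+(\mu)\ge a$. Item 5 gives $\chi^+(\mu)+\chi^c(\mu)<a$. Therefore
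$\chi^-(\mu)\le\chi^c(\mu)<0<\chi^+(\mu)$.
\end{proof}

Thickening $f(D_n),f^2(D_n),\dots$ slightly, one after another, turns $A_n$ into a set which $f$ maps into its
own interior. The same can be done for $R_n$ and $f^{-1}$. This gives the two bases of neighborhoods in
Remark~\ref{r.main}.

\section{Persistent cycles and cells}\label{s.cells}

Let $F\colon E\to\RR^3$ be an orientation-preserving $C^1$ embedding of a ball. A \emph{perturbation of $F$
supported in $U$} is a map $h\circ F$, where $h$ is a diffeomorphism equal to the identity outside a compact
subset of $U$. Its size is the $C^1$ distance from $h$ to the identity.

\begin{defi}\label{d.cycle}
A \emph{cycle} of $F$ is a set $\Gamma\subset\Int E$ made of two fixed points $p,q$, an orbit going from $p$ to $q$
and an orbit going from $q$ to $p$, such that:
\begin{enumerate}
\item[(C1)] $DF(p)$ has an eigenvalue $u_p>1$ and two non-real eigenvalues of modulus $s_p<1$, while $DF(q)$ has an
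eigenvalue $s_q\in(0,1)$ and two non-real eigenvalues of modulus $u_q>1$;
\item[(C2)] $J_p<0<J_q$, where $J_x=\log\det DF(x)$.
\end{enumerate}
The \emph{rate} of the cycle is
\[
\tau=\frac{J_q}{J_q-J_p}\,\log u_p .
\]
We call $F$ \emph{$b$-persistent} if every embedding $C^1$-close to $F$ has arbitrarily small perturbations,
supported in $\Int E$, with a cycle of rate greater than $b$.
\end{defi}

The fraction in $\tau$ is the proportion of time an orbit must spend near $p$ for the volume changes at $p$ and
$q$ to cancel.

\begin{defi}\label{d.cell}
A \emph{$b$-cell} of a diffeomorphism or embedding $f$ is a triple $(D,E,m)$, where $E\subset D$ are balls and
$m\ge1$, such that the sets $f^i(D)$, $0\le i<m$, are pairwise disjoint,
\[
f^m(D)\subset\Int D,\qquad E\subset\Int f^m(E),
\]
and $f^m|_E$ is $bm$-persistent.
\end{defi}

For a given triple, being a $b$-cell is a $C^1$-open condition on $f$. The notion is invariant under affine
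conjugacy. Cells occur in the family $H_\varphi$, with good control of $\varphi$.

\begin{prop}\label{p.model}
There is $c>0$ such that for every large $K$ the following holds. Given $\eta\in(0,\frac12]$, there are a
round ball $B$ centered at $0$ and a smooth function $\varphi\colon\RR^3\to\RR$ supported in $\Int B$, with
\begin{equation}\label{e.bounds}
|\partial_x\varphi|\le\eta,\qquad|\partial_y\varphi|\le c,\qquad|\partial_z\varphi|\le cK,
\end{equation}
such that $H_\varphi$ has arbitrarily small perturbations, supported in $\Int B$, with a $(\log K)$-cell
$(D,E,1)$, $D\subset B$.
\end{prop}

Note that $H_\varphi$ is a diffeomorphism of $\RR^3$ which coincides with the rotation $H_0$ outside $B$.
Proposition~\ref{p.model} is proved in Section~\ref{s.model}. We use it in Section~\ref{s.viral} to show that
cycles give birth to cells with no loss in the rate.

\begin{theo}\label{t.viral}
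Let $F\colon E\to\RR^3$ have a cycle $\Gamma$ of rate $\tau>b>0$, let $U\subset\Int E$ be an open neighborhood of
$\Gamma$, and let $\delta>0$. Then $F$ has arbitrarily small perturbations $G$, supported in $U$, with a $b$-cell
$(D',E',N)$ such that $N\ge2$ and the sets $G^j(D')$, $0\le j<N$, lie in $U$ and have diameter less than $\delta$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{t.technical} from Proposition~\ref{p.model} and Theorem~\ref{t.viral}]
\emph{The open set.} Apply Proposition~\ref{p.model} with $\eta=\frac12$. At every point, the inverse of
$DH_\varphi$ is
\[
(x,y,z)\mapsto\Big(\frac{z-x\,\partial_y\varphi-y\,\partial_z\varphi}{1+\partial_x\varphi},\ x,\ y\Big).
\]
The only large coefficient multiplies $y$, and the only large output is the first one. So a product of two such
matrices has norm $O(K)$. Since $\|{\wedge^2}A\|=|\det A|\,\|A^{-1}\|$ in dimension three, we can fix $K$ so large
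that $\|{\wedge^2}DH_\varphi^2\|<K^2$ on $B$. Put $a=\log K$, and take a perturbation with an $a$-cell $(D_0,E_0,1)$
which still satisfies this inequality. Outside $B$ it is a rotation. Decreasing the angle to zero as the radius grows,
we obtain a diffeomorphism of $M$. Thus the open set $\cU$ of all $f$ for which $(D_0,E_0,1)$ is an $a$-cell and
item 5 holds is non-empty.

\smallskip
\emph{Subcells.} Let $(D,E,m)$ be an $a$-cell of $f$. A \emph{$\delta$-subcell} of it is an $a$-cell $(D',E',mN)$,
$N\ge2$, such that $f^{jm}(D')\subset\Int E$ for $0\le j<N$ and the sets $f^i(D')$, $0\le i<mN$, have diameter less
than $\delta$. This is again an open condition on $f$.

If $h$ is supported in $\Int E$, then $(h\circ f)^m=h\circ f^m$ on $E$. So we may perturb the return map $f^m|_E$,
first to get a cycle of rate greater than $am$, and then by Theorem~\ref{t.viral} with $b=am$. An $am$-cell of
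period $N$ for the return map is an $a$-cell of period $mN$ for the diffeomorphism. Hence, for any $\delta>0$,
an arbitrarily small perturbation of $f$ has a $\delta$-subcell of $(D,E,m)$.

\smallskip
\emph{Genericity.} We define generations of open sets, each equipped with a cell common to all its elements.
Generation $0$ is $\cU$ with $(D_0,E_0,1)$. In each set $\cO$ of generation $n-1$, choose a maximal family of pairwise
disjoint non-empty open subsets, each equipped with a $\frac1n$-subcell of the cell of $\cO$. These sets form
generation $n$. By the previous paragraph and maximality, their union is dense in $\cO$. So each generation has an
open and dense union in $\cU$, and by Baire's theorem the intersection $\cR$ of these unions is dense.
Every $f\in\cR$ belongs to one set of each generation, which gives cells $(D_n,E_n,m_n)$ satisfying items 1--3.

Finally, $f^{m_n}|_{E_n}$ is a $C^1$ limit of maps having a fixed point with an eigenvalue greater than $e^{am_n}$.
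A limit of these fixed points is a point $p_n$ as in item 4.
\end{proof}

\section{Virality of cycles (Theorem~\ref{t.viral})}\label{s.viral}

Fix a small $\eps>0$. We make four perturbations, each of size at most a constant times $\eps$, where the
constant depends only on $F$. Write $L_p=DF(p)$ and $L_q=DF(q)$, and let $E^s_p,E^u_p,E^s_q,E^u_q$ be their stable and
unstable spaces. Pick a point $w_1$ on the orbit from $p$ to $q$ and a point $w_2$ on the orbit from $q$ to $p$.

\bigskip
\noindent\textbf{Step I. Closing the cycle.}
Choose compact neighborhoods $V_p,V_q\subset U$ of $p,q$, missing $w_1$ and $w_2$, on which $DF$ is $\eps$-close to $L_p$
and $L_q$ respectively. By the Hartman--Grobman theorem, we may assume that each of them is the product of a stable
and an unstable disk in continuous coordinates which linearize $F$. Fix $r\ge1$ such that for all $j\ge r$ the points
$F^j(w_2),F^{-j}(w_1)$ lie in $\Int V_p$ and the points $F^j(w_1),F^{-j}(w_2)$ lie in $\Int V_q$.

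In the coordinates at $p$, write $F^r(w_2)=(\xi^s,0)$ and $F^{-r}(w_1)=(0,\xi^u)$. The orbit of $(\xi^s,u_p^{-n}\xi^u)$
stays in $V_p$ until time $n$, when it reaches $(L_p^n\xi^s,\xi^u)$. Adding $r$ iterates at both ends, we get an orbit
segment of length $n+2r$ whose initial and final points tend to $w_2$ and $w_1$ as $n\to\infty$. In the same way
there is a segment of length $k+2r$, passing through $V_q$, whose initial and final points tend to $w_1$ and $w_2$ as
$k\to\infty$. From now on
\[
k=\lfloor -nJ_p/J_q\rfloor,\qquad N=n+k+4r,
\]
and limits are taken as $n\to\infty$. Thus $nJ_p+kJ_q$ is bounded and $n/N\to J_q/(J_q-J_p)$.

Two fixed small balls in $U$, centered at $w_1$ and $w_2$, meet the segments only at their endpoints. Let $h_1$ be
supported in these balls, send the final point of each segment to the initial point of the other, and tend to the
identity in the $C^1$ topology. Then $G_1=h_1\circ F$ has a periodic orbit $x_0,\dots,x_{N-1}$ in $U$, of period $N$.
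In this order, it has $k$ points in $V_q$, then $2r$ points tending to $F^{-r}(w_2),\dots,F^{r-1}(w_2)$, then $n$ points
in $V_p$, and finally $2r$ points tending to $F^{-r}(w_1),\dots,F^{r-1}(w_1)$.

\bigskip
\noindent\textbf{Step II. A return matrix of order three.}
We choose matrices $A_j$ which, for large $n$, are $O(\eps)$-close to $DG_1(x_j)$.

At the $2r$ points following $w_i$, take the matrices $DF(F^j(w_i))$, $-r\le j<r$, and call their product $T_i$.
After changing one factor in each product by less than $\eps$, independently of $n$, we have
\begin{equation}\label{e.generic}
T_1E^u_p\ne E^s_q,\qquad T_2E^u_q\ne E^s_p .
\end{equation}
Let $P_p$ be the projection onto $E^u_p$ along $E^s_p$, and define $P_q$ likewise. Give the planes $E^s_p$ and $E^u_q$
inner products for which $L_p$ and $L_q$ act as similarities. Let $\rho_p(\theta)$ and $\rho_q(\theta)$ be the rotations
of these planes, extended by the identity on $E^u_p$ and $E^s_q$ respectively. Consider
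\[
S_+=T_1P_pT_2\,\rho_q(\theta_q)P_q,\qquad
S_-=(I-P_q)T_2^{-1}\rho_p(-\theta_p)(I-P_p)T_1^{-1}.
\]
By~\eqref{e.generic}, these matrices have rank one, and their images are the distinct lines $T_1E^u_p$ and $E^s_q$.
Adding $\pi$ to the angle changes the sign of each matrix. By the intermediate value theorem we can therefore fix
$\theta_p,\theta_q$ so that
\[
\tr S_+=\tr S_-=0 .
\]
Fix also a vector $v$ outside the three planes $\ker S_+$, $\ker S_-$ and $T_1E^u_p\oplus E^s_q$. Then
$(S_-v,S_+v,v)$ is a basis of $\RR^3$.

At the $n$ points in $V_p$ and the $k$ points in $V_q$, take matrices $\tilde L_p$ and $\tilde L_q$ obtained by composing
$L_p$ and $L_q$ with rotations of angles $O(1/n)$, chosen so that
\[
\tilde L_p^{\,n}=u_p^nP_p+s_p^n\rho_p(\theta_p)(I-P_p),\qquad
\tilde L_q^{\,k}=u_q^k\rho_q(\theta_q)P_q+s_q^k(I-P_q).
\]
Let $\kappa>0$ be such that
\[
L=\kappa\,T_1\tilde L_p^{\,n}T_2\tilde L_q^{\,k}
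\]
has determinant $1$. Since $nJ_p+kJ_q$ is bounded, so is $\log\kappa$. Multiplying all $N$ matrices by
$\kappa^{1/N}\to1$ makes their product equal to $L$. With $\alpha=\kappa u_p^nu_q^k$ and
$\beta=\kappa^{-1}s_p^{-n}s_q^{-k}$, we have
\begin{equation}\label{e.limits}
L/\alpha\to S_+,\qquad L^{-1}/\beta\to S_-,\qquad \beta\to\infty,\qquad e^{bN}/\alpha\to0 .
\end{equation}
The last limit holds because $\liminf\frac1N\log\alpha\ge\tau>b$.

The vectors $L^{-1}v/\beta$, $Lv/\alpha$, $v$ converge to a basis. So for large $n$ we can define a linear form $\ell$ by
\[
\ell(L^{-1}v)=\tr L^{-1},\qquad\ell(Lv)=-\tr L,\qquad\ell(v)=0,
\]
and $\ell\to0$ because $S_\pm$ have trace zero. Write $v\otimes\ell$ for the map $\xi\mapsto\ell(\xi)v$, and multiply the
last of our $N$ matrices on the left by $I+v\otimes\ell$. This completes the choice of the $A_j$. Their product and its inverse are
\[
\Lambda=A_{N-1}\cdots A_0=(I+v\otimes\ell)L,\qquad \Lambda^{-1}=L^{-1}(I-v\otimes\ell).
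\]
Hence $\det\Lambda=1$ and $\tr\Lambda=\tr\Lambda^{-1}=0$. The characteristic polynomial of $\Lambda$ is thus $X^3-1$, and
$\Lambda^3=I$. Moreover $\Lambda^{-1}v=L^{-1}v$ and $\Lambda v=Lv-(\tr L)v$, so that
\begin{equation}\label{e.basis}
(\Lambda^{-1}v/\beta,\ \Lambda v/\alpha,\ v)\longrightarrow(S_-v,\ S_+v,\ v).
\end{equation}

\bigskip
\noindent\textbf{Step III. Linearization along the orbit.}
This is Franks' argument~\cite{F}. Let $g_j(\xi)=x_{j+1}+A_j(\xi-x_j)$, with indices modulo $N$. The local diffeomorphism
$g_j\circ G_1^{-1}$ fixes $x_{j+1}$, and its derivative there is $O(\eps)$-close to $I$. Interpolate between it and the
identity with a bump function on a tiny ball around $x_{j+1}$. Doing so for all $j$, in disjoint balls, gives a
perturbation $G_2$ of $G_1$, of size $O(\eps)$ and supported in $U$, which equals $g_j$ near each $x_j$.
Near $x_0$ we now have $G_2^N(x_0+\xi)=x_0+\Lambda\xi$.

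\bigskip
\noindent\textbf{Final Step. Inserting the model.}
Take $\varphi$ and $B$ from Proposition~\ref{p.model}, with $K=e^{bN}$ and $\eta=1/n$. For $t>0$, consider the affine chart
\[
\Theta(x,y,z)=x_0+t\,(x\,\Lambda^{-1}v+y\,\Lambda v+z\,v).
\]
If $t$ is small enough, depending on $n$, the sets $G_2^j(\Theta B)$, $0\le j<N$, are pairwise disjoint, lie in $U$, have
diameter less than $\delta$, and are contained in the regions where $G_2$ is affine. Since $\Lambda^3=I$, we have
$\Theta^{-1}G_2^N\Theta=H_0$ on $B$. Put
\[
h_3=\Theta\,H_\varphi H_0^{-1}\,\Theta^{-1},\qquad\text{where}\quad
H_\varphi H_0^{-1}(x,y,z)=(x,\ y,\ z+\varphi(z,x,y)).
\]
This diffeomorphism is supported in the interior of $\Theta B$. At each point $Dh_3=I+v\otimes\ell'$, where
by~\eqref{e.bounds} the linear form $\ell'$ satisfies
\[
|\ell'(\Lambda^{-1}v/\beta)|\le c/\beta,\qquad|\ell'(\Lambda v/\alpha)|\le cK/\alpha,\qquad|\ell'(v)|\le1/n .
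\]
By~\eqref{e.limits} and~\eqref{e.basis}, $\ell'\to0$ uniformly and independently of $t$. We can therefore fix $n$, and
then $t$, so that $h_3$ is $\eps$-close to the identity.

The $N$-th iterate of $h_3\circ G_2$ on $\Theta B$ is exactly $\Theta H_\varphi\Theta^{-1}$. By
Proposition~\ref{p.model}, a last, arbitrarily small perturbation supported in $\Theta B$ gives this return map a
$(\log K)$-cell of period one. As $\log K=bN$, this is a $b$-cell of period $N$ for the perturbed map $G$.
Theorem~\ref{t.viral} is proved.\qed

\section{Construction of the model (Proposition~\ref{p.model})}\label{s.model}

We first work with functions $\psi=\psi(y,z)$, for which $H_\psi$ preserves volume. Let $\pi_+(x,y,z)=(y,z)$ and
$\pi_-(x,y,z)=(x,y)$, so that $\pi_-\circ H_\psi=\pi_+$. The next lemma allows us to prescribe affine pieces of the
dynamics.

\begin{lemm}\label{l.affine}
Let $Z\subset\RR^2$ be compact, and let a smooth function be given near $Z$. Consider finitely many compact sets
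$X_i\subset\RR^3$ and affine maps $\Phi_i$ of determinant $1$, such that all the sets $Z$, $\pi_+(X_i)$,
$\pi_-(\Phi_iX_i)$ are pairwise disjoint. Then there are a smooth compactly supported function $\psi_0$, equal to the
given one near $Z$, integers $N_i\ge1$ and neighborhoods $W_i$ of $X_i$ such that $H_\psi^{N_i}=\Phi_i$ on $W_i$ whenever
$\psi=\psi_0$ outside $Z$.
\end{lemm}

\begin{proof}
Consider the matrices $H_\ell$ with $\ell=\ell(y,z)$ linear. The semigroup they generate contains $H_0^{-1}=H_0^2$, the
shears $H_0^{-1}H_\ell(x,y,z)=(x+\ell(y,z),y,z)$, and their conjugates by powers of $H_0$. So it contains all elementary
matrices and equals $\mathrm{SL}(3,\RR)$.

Take one pair $(X,\Phi)$, and write the linear part of $\Phi$ as $H_{\ell_N}\cdots H_{\ell_1}$. Using $H_0^3=I$ we may
assume $N\ge4$. For $0\le j\le N$, let
\[
\Psi_j(\xi)=H_{\ell_j}\cdots H_{\ell_1}\xi+(d_{j-2},d_{j-1},d_j),
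\]
where $d_{-2}=d_{-1}=d_0=0$, $(d_{N-2},d_{N-1},d_N)=\Phi(0)$, and $d_j=jd$ for $1\le j\le N-3$, with $d$ large.
Then $\Psi_0=\mathrm{id}$, $\Psi_N=\Phi$, and $\Psi_{j+1}\Psi_j^{-1}=H_{\lambda_j}$ for an affine function $\lambda_j(y,z)$.
It suffices to have $\psi=\lambda_j$ near $Z_j=\pi_+(\Psi_jX)$ for $0\le j<N$.

Now $Z_0=\pi_+(X)$ and $Z_{N-1}=\pi_-(\Phi X)$, while the other $Z_j$ are translates of fixed compact sets by the vectors
$(d_{j-1},d_j)$. For large $d$ these are disjoint from each other and from any given compact set. Treating the pairs
$(X_i,\Phi_i)$ one at a time, we obtain finitely many disjoint compact sets, disjoint from $Z$, near each of which
$\psi_0$ is prescribed. A partition of unity finishes the proof.
\end{proof}

\noindent\textbf{Step I. The affine pieces.}
Let $p=(0,0,0)$, $q=(10,10,10)$ and $o=(20,30,40)$. Let $Z=Z_p\cup Z_q$, where $Z_p=[-1,1]^2$ and
$Z_q=(10,10)+[-1,1]^2$. We prescribe
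\[
\psi_0=0\ \text{ near } Z_p,\qquad \psi_0=\tfrac14(z-10)-4(y-10)\ \text{ near } Z_q .
\]
Two pieces will form a blender. In coordinates centered at $o$, they are
\begin{gather*}
X_\pm=\{|x|\le3,\ |y|\le2,\ |z\mp1|\le\tfrac34\},\\
\Phi_\pm(x,y,z)=\big(\tfrac16x\pm1,\ \tfrac32y\mp\tfrac34,\ 4(z\mp1)\big).
\end{gather*}
Three more pieces will connect $p$ to the blender, the blender to $q$, and $q$ to $p$. Choose affine maps of
determinant $1$ such that:
\begin{itemize}
\item $\Phi_1$ sends $X_1=\{(0,0,t):2\le t\le3\}$ onto $o+\{(0,0,t):|t|\le3\}$;
\item $\Phi_2$ sends $X_2=o+\{(t,0,0):|t|\le3\}$ onto $q+\{(t,\frac t4,\frac t{16}):2\le t\le3\}$;
\item $\Phi_3$ is the translation sending $X_3=\{q+(-\frac12,0,2)\}$ to $\{(2,0,0)\}$.
\end{itemize}
The squares $Z_p,Z_q$ and the ten projections in Lemma~\ref{l.affine} fall into four groups of three sets, located near
$(0,0)$, $(10,10)$, $(20,30)$ and $(30,40)$. In each group, one of the two coordinates or the square itself separates
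them: the first two groups are
\[
Z_p,\ \{0\}\times[2,3],\ \{(2,0)\}\quad\text{and}\quad
Z_q,\ \{(10,12)\},\ \{(10+t,10+\tfrac t4):2\le t\le3\},
\]
the third is separated by its first coordinate, and the fourth by its second. So the lemma gives $\psi_0$, and integers
$N_\pm,N_1,N_2,N_3$.

Fix smooth functions $\omega_1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and $\omega_2$, supported in
$(-5,5)$ and equal to the identity on $[-4,4]$. For large $K$ put
\[
\psi(y,z)=\psi_0(y,z)+\omega_1(y)\,\omega_2(Kz),\qquad H=H_\psi .
\]
Then $\psi=\psi_0$ outside $Z_p$, and $|\partial_y\psi|\le c$, $|\partial_z\psi|\le cK$ with $c$ independent of $K$.

\bigskip
\noindent\textbf{Step II. The saddles and their connections.}
Where $|y|\le\frac12$ and $|z|\le4/K$, the map $H$ is linear, with characteristic polynomial
\[
X^3-KX^2-1=(X-u)(X^2+u^{-2}X+u^{-1}),\qquad u>K .
\]
The quadratic factor has non-real roots of modulus $u^{-1/2}$. The following pieces of the eigenspaces have their
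backward, respectively forward, orbits in this linear region:
\begin{gather*}
\{t(u^{-2},u^{-1},1):|t|\le4\}\subset W^u(p),\\
\{z=-u^{-1}x-u^{-2}y,\ |x|\le3,\ |y|\le\tfrac12\}\subset W^s(p).
\end{gather*}
As $K\to\infty$, they converge to a segment of the $z$-axis containing $X_1$, and to a rectangle of the plane $z=0$
containing $(2,0,0)$ in its interior.

At the fixed point $q$ the characteristic polynomial is $(X-\frac14)(X^2+4)$, so (C1) holds. In coordinates centered at $q$,
we find in the same way
\[
\{(t,\tfrac t4,\tfrac t{16}):|t|\le4\}\subset W^s(q),\qquad\{z=-4x,\ |x|\le1,\ |y|\le1\}\subset W^u(q).
\]
The first set contains $\Phi_2(X_2)$, and the second contains $X_3$ in its interior.

In coordinates centered at $o$, call \emph{vertical curve} the graph of a $C^1$ map $z\mapsto(x,y)$ on $[-2,2]$ with
$|x|\le2$, $|y|\le1$ and slopes at most $\frac1{100}$. Call \emph{horizontal curve} the graph of a $C^1$ map
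$x\mapsto(y,z)$ on $[-2,2]$ with $|y|,|z|\le2$ and slopes at most $1$. The neighborhoods $W_i$ in Lemma~\ref{l.affine} do
not depend on $K$. Applying $\Phi_1$, $\Phi_2^{-1}$ and $\Phi_3$ to the pieces above, we obtain for every large $K$:
\begin{enumerate}
\item[(a)] $W^u(p)$ contains a vertical curve;
\item[(b)] $W^s(q)$ contains a horizontal curve;
\item[(c)] $W^u(q)$ meets $W^s(p)$ transversally.
\end{enumerate}
The curves in (a) and (b) extend beyond their endpoints and satisfy all the bounds strictly.

Fix such a $K$. We have only used the restriction of $H$ to a bounded set, which contains the first $N_i$ iterates of
each $X_i$ and the orbits just described. Let $\varphi(x,y,z)=\omega(x)\psi(y,z)$, where $\omega\colon\RR\to[0,1]$ is smooth, compactly
supported, equal to $1$ on a large interval, and satisfies $|\omega'|\sup|\psi|\le\eta$. Then~\eqref{e.bounds} holds and
$H_\varphi=H$ near that bounded set. Let $E$ be a round ball centered at $0$ whose interior contains the closure of that set and the
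support of $\varphi$.

Compact pieces of the invariant manifolds of a hyperbolic fixed point vary continuously with the map, in the $C^1$
topology. Hence (C1), (a), (b) and (c) hold, with orbits in $\Int E$, for all embeddings $G$ in a small open neighborhood
$\cN$ of $H_\varphi|_E$. We keep the names $p,q$ for the continuations of the fixed points.

\bigskip
\noindent\textbf{Step III. The blender.}
We show that every $G\in\cN$ has arbitrarily small perturbations, supported in $\Int E\setminus\{p,q\}$, with an orbit
from $p$ to $q$. If $\cN$ is small enough, the maps $G_\pm=G^{N_\pm}$ are so close to $\Phi_\pm$ near $X_\pm$ that, in
coordinates centered at $o$, the following hold.
\begin{enumerate}
\item[(i)] For each vertical curve $\gamma$ there is a sign such that $G_\pm(\gamma\cap X_\pm)$ contains a vertical curve.
\item[(ii)] For each horizontal curve $\sigma$ and each sign, $X_\pm$ contains a horizontal curve which $G_\pm$ maps into $\sigma$.
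\item[(iii)] If the difference of two points of $X_+$, or of $X_-$, satisfies $|\Delta x|\le\max(|\Delta y|,|\Delta z|)$, then
so does the difference of their images, and $\max(|\Delta y|,|\Delta z|)$ is multiplied by at least $\frac54$.
\end{enumerate}
Indeed, they hold for $\Phi_\pm$ with uniform margins. For (i), take the sign of $y$ at $z=0$, say $+$. Then
$y\in[-\frac1{50},1]$ on $\gamma$, so $\Phi_+(\gamma\cap X_+)$ is a graph over $[-3,3]$ with $|x|\le\frac43$, $|y|\le\frac45$ and
slopes at most $\frac38\cdot\frac1{100}$. For (ii), $\Phi_\pm^{-1}$ maps the part of $\sigma$ over $|x\mp1|\le\frac12$ to a graph over
$[-3,3]$ with $|y|\le\frac{11}6$, $|z\mp1|\le\frac12$ and slopes at most $\frac19$. For (iii), use the convexity of $X_\pm$ and
the diagonal linear part $(\frac16,\frac32,4)$.

Let $\gamma\subset W^u(p)$ and $\sigma\subset W^s(q)$ be the curves in (a) and (b). Repeated use of (i) gives an infinite
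sequence of signs and a point $\xi\in\gamma$ whose successive images under the corresponding maps $G_\pm$ lie on vertical
curves, in the corresponding boxes $X_\pm$. By (ii), for each $j$ there is a horizontal curve which follows the first $j$
signs and then lands in $\sigma$. Let $\xi_j$ be its point with the same $x$-coordinate as $\xi$. After $j$ steps both
$\xi$ and $\xi_j$ are in $[-2,2]^3$, so by (iii) their coordinates differ by at most $4(\frac45)^j$. Thus
\[
\xi\in W^u(p),\qquad\xi_j\in W^s(q),\qquad\xi_j\to\xi .
\]

The forward orbits of all the $\xi_j$ lie in one compact set $Y$ which does not contain $p$: the union of $\{q\}$, the
forward orbit of $\sigma$, and the sets $G^i(X_\pm)$, $0\le i\le N_\pm$. Take $i$ so large that $\zeta=G^{-i}(\xi)\notin Y$.
Let $V$ be a small ball around $\zeta$ which misses $Y$, the point $p$, and the points $G^l(\zeta)$ with $l\le i$, $l\ne0$.
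The points $\zeta_j=G^{-i}(\xi_j)$ tend to $\zeta$, and for large $j$ their forward orbits never return to $V$. Choose $h_j$
supported in $V$, sending $\zeta$ to $\zeta_j$ and tending to the identity. The orbit of $\zeta_j$ under $h_j\circ G$ goes from
$p$ to $q$, as required.

\bigskip
\noindent\textbf{Final Step. Jacobians and trapping balls.}
Let $D=2E$ and $B=3E$. The map $H_\varphi$ preserves $E$ and $D$, and has $J_p=J_q=0$ and $u_p>K$. Compose it with a
diffeomorphism, arbitrarily close to the identity and supported in $\Int B$, which
\begin{itemize}
\item pushes $\partial E$ radially outwards and $\partial D$ radially inwards;
\item is an expanding homothety near $q$, and a much weaker contracting homothety near $p$.
\end{itemize}
The resulting map $F$ satisfies $F(D)\subset\Int D$, $E\subset\Int F(E)$ and $F|_E\in\cN$. It also satisfies (C2), with
$|J_p|/J_q$ so small that $\frac{J_q}{J_q-J_p}\log u_p>\log K$. These conditions are open. Any embedding close to $F|_E$
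acquires an orbit from $p$ to $q$ after an arbitrarily small perturbation, by Step III, and keeps an orbit from $q$ to $p$,
by (c). So $F|_E$ is $(\log K)$-persistent and $(D,E,1)$ is a $(\log K)$-cell. This proves Proposition~\ref{p.model}, and with
it Theorem~\ref{t.main}.\qed

\section{Uncountably many measures}\label{s.uncountable}

To complete Remark~\ref{r.main}, we check that an arbitrarily small perturbation gives an $a$-cell $(D,E,m)$ two
$\delta$-subcells with disjoint orbits. Create a first subcell $(D',E',m')$. Then perturb again, keeping this subcell, so that
$f^m|_E$ has a cycle $\Gamma$ of rate greater than $am$. The compact set $A'=\bigcup_{0\le i<m'}f^i(D')$ is forward invariant,
and it contains no fixed point of $f^m$ because $m'>m$. Hence it is disjoint from $\Gamma$. Apply Theorem~\ref{t.viral} with
$U=\Int E\setminus A'$. This does not change $f$ on $A'$, and it produces a second subcell whose iterates under the return map
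avoid $A'$. By forward invariance of $A'$, all its forward iterates avoid $A'$.

Now repeat the genericity argument of Section~\ref{s.cells}, equipping each open set of generation $n$ with $2^n$ cells: two
$\frac1n$-subcells with disjoint orbits for each cell of the previous generation. Since cells survive small perturbations, they
can be created one after another. Every $f$ in the resulting dense $\mathrm G_\delta$ subset of $\cU$ has an infinite binary
tree of cells. Each branch satisfies the conclusions of Theorem~\ref{t.technical}, and different branches give disjoint Cantor
sets. Proposition~\ref{p.limit} applies to all of them.

\end{document}
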